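# Non-commutative products of finite sets: all twisted tensor products of $k^n$ with $k^m$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cibils classified the twisted tensor products of $k^n$ with $k^2$. We classify those of $k^n$ with $k^m$ for all $n,m$ and over every field. Each twisting map has a unique normal form, built on a tiling of the $n\times m$ grid, and is recovered from it by a closed formula. We decide which algebras occur and when two are isomorphic. Over an algebraically closed field we determine the connected components and the exact dimension of the variety of twisting maps, and we prove that its irreducible components are rational.

## 1. Introduction

Let $k$ be a field, and let $E,F$ be nonempty finite sets with $|E|=n$ and $|F|=m$. Let $(e_i)_{i\in E}$ and $(f_j)_{j\in F}$ be the primitive idempotents of $k^E$ and $k^F$.

A *twisted tensor product* is an algebra structure on $k^E\otimes k^F$ for which both inclusions are algebra maps and $(a\otimes1)(1\otimes b)=a\otimes b$. It is determined by its *twisting map* $\tau$, which need not be bijective and is given by

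$$f_je_i=\sum_{i',j'}\tau_{ji}^{i'j'}\,e_{i'}f_{j'} .$$

We write $C_\tau$ for the algebra. The twisting maps form an affine algebraic set $\mathcal T=\mathcal T(n,m)$. Equivalently, $\mathcal T$ is the set of isomorphism classes of triples $(C,(e_i),(f_j))$, where $(e_i)$ and $(f_j)$ are complete families of orthogonal idempotents in an algebra $C$ and the products $e_if_j$ form a basis. Passing to opposite algebras gives $\mathcal T(n,m)\cong\mathcal T(m,n)$.

### Previous results

- Cibils [4] treated $m=2$ by means of coloured quivers. López Peña and Navarro [8] completed the isomorphism classification for $n=m=2$, where $M_2(k)$ also occurs.
- Jara, López Peña, Navarro and Ştefan [7] classified the twisting maps of reduced rank one. They formulated two general problems: describe the variety of twisting maps explicitly, and decide which of its points give isomorphic algebras.
- Arce, Guccione, Guccione and Valqui [2] constructed three families of twisting maps. These yield radical square zero algebras, certain deformations of them, and matrix algebras. They classified the case $n=m=3$ in [3].

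See also the survey [9, §3]. To our knowledge no complete classification was known for any $n\ge m\ge3$ other than $n=m=3$. We solve both problems of [7] for $k^n$ and $k^m$, for all $n$ and $m$.

### The classifying data

Fix total orders on $E$ and $F$. We call $(i,j)\in E\times F$ the *cell* in row $i$ and column $j$.

A **pattern** $P=(V,R)$ consists of a set $V$ of *squares* $s=I_s\times J_s\subseteq E\times F$, with $|I_s|=|J_s|=d_s\ge1$, and a reflexive relation $R$ on $V$, such that

$$E\times F=\bigsqcup_{(s,t)\in R}I_s\times J_t .$$

We call $I_s\times J_t$ the *tile* $(s,t)$. If $(s,t)\in R$, then $t$ is a *successor* of $s$ and $s$ is a *predecessor* of $t$. This includes the case $s=t$. Disjointness of the tiles gives:

> **(D)** Distinct squares with a common successor have no common row. Distinct squares with a common predecessor have no common column.

The next definitions make sense for any finite set $V$ with a reflexive relation $R$. A *triangle* is a triple $(r,s,t)$ with $(r,s),(s,t),(r,t)\in R$. It is *degenerate* if $r=s$ or $s=t$, and *proper* if $r,s,t$ are distinct.

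A **table** is a function $c:V^3\to k$ that vanishes off the triangles, equals $1$ on the degenerate triangles, and satisfies

$$c_{qrs}\,c_{qst}=c_{rst}\,c_{qrt}\qquad(q,r,s,t\in V).\tag{1}$$

It is *basic* if $c_{sts}=0$ whenever $s\ne t$.

Basic tables are parametrized as follows. A **shape** is a set $\Sigma$ consisting of all degenerate triangles and some proper ones, such that

$$(q,r,s),(q,s,t)\in\Sigma\iff(r,s,t),(q,r,t)\in\Sigma .\tag{2}$$

Let $L_\Sigma$ be the abelian group with generators $[rst]$ for $(r,s,t)\in\Sigma$ and the following relations: degenerate triangles are zero, and $[qrs]+[qst]=[rst]+[qrt]$ whenever all four triangles lie in $\Sigma$. By (1), the support of a basic table is a shape, and the basic tables with support $\Sigma$ form the group

$$Z(\Sigma)=\operatorname{Hom}(L_\Sigma,k^\times).$$

Let $H(\Sigma)$ be its quotient by the *coboundaries* $(\partial\gamma)_{rst}=\gamma_{rs}\gamma_{st}/\gamma_{rt}$, where $\gamma:R\to k^\times$ and $\gamma_{ss}=1$.

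A **weight** for $P$ is a matrix $u\in(k^\times)^{E\times F}$ whose restriction to each square is invertible. It is *normalized* if it equals $1$ on the first row and first column of each square, and at the cell $(\min I_s,\min J_t)$ of each tile. The normalized weights form the set

$$W_P\cong(k^\times)^{\nu(P)}\times\prod_{s\in V}D_{d_s},\qquad \nu(P)=\sum_{(s,t)\in R,\ s\ne t}(d_sd_t-1).$$

Here $D_d$ is the set of invertible $d\times d$ matrices without zero entries whose first row and first column consist of ones.

### Results

**Theorem A (all twisting maps).** Over every field there is a bijection

$$\bigsqcup_{(P,\Sigma)}Z(\Sigma)\times W_P\;\longrightarrow\;\mathcal T(n,m),$$

given by formula (4) below. Here $P$ runs over the patterns and $\Sigma$ over the shapes on $P$. This index set is finite and independent of $k$.

Call a finite-dimensional algebra *Schurian* if $\dim_k\operatorname{Hom}(X,Y)\le1$ for all indecomposable projective right modules $X,Y$. For such an algebra, let $(X_s)_{s\in V}$ represent these modules. Let $d_s$ be the multiplicity of $X_s$ in the regular module, and put $R=\{(s,t):\operatorname{Hom}(X_t,X_s)\ne0\}$. An *$F$-colouring* is a choice of subsets $J_s\subseteq F$ with $|J_s|=d_s$ such that distinct vertices with a common predecessor receive disjoint subsets.

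**Theorem B (the algebras).**

1. The data $(P,\Sigma,c,u)$ and $(P',\Sigma',c',u')$ give isomorphic algebras if and only if some bijection $V\to V'$ carries $d$, $R$, $\Sigma$ and $[c]\in H(\Sigma)$ to $d'$, $R'$, $\Sigma'$ and $[c']$.
2. Fix $F$. A nonzero algebra is a direct factor of some $C_\tau$, for some $E$, if and only if it is Schurian, has an $F$-colouring and, when $k=\mathbb F_2$, has all $d_s=1$.
3. If $\min(n,m)\le3$, every $C_\tau$ is Morita equivalent to a monomial algebra with radical cube zero.
4. For infinite $k$ and fixed $n,m$, the algebras $C_\tau$ fall into finitely many isomorphism classes if and only if $\min(n,m)\le3$.

In the last two theorems $k$ is algebraically closed and $\mathcal T$ has its reduced structure. Two squares of a pattern are *twins* if they have the same successors and the same predecessors.

**Theorem C (components).** The connected components of $\mathcal T$ are in bijection with the patterns that have no two distinct twins. Every irreducible component is rational and contains a point at which $C_\tau$ is basic with radical square zero.

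**Theorem D (dimension).** Let $n\ge m\geq 2$. Then

$$\dim\mathcal T(n,m)=\begin{cases}\lfloor n/2\rfloor& m=2,\\ (m-2)n+n/m& m\in\{3,4\},\ m\mid n,\\ (m-2)n+\lfloor n/m\rfloor-1& m\in\{3,4\},\ m\nmid n,\\ na(a-1)& m=2a\ge6,\\ na^2-a& m=2a+1\ge5.\end{cases}$$

For example, $\dim\mathcal T(n,n)\sim n^3/4$, whereas the twisting maps that give $M_n(k)$ form a family of dimension $(n-1)^2$.

The description of Schurian (or square-free) algebras by twisted matrix units, recalled in §2, is classical; see Clark [5] and Anderson–D'Ambrosia [1]. For $R=V\times V$, the algebras defined by tables are the minor degenerations of matrix algebras of Fujita, Sakai and Simson [6], who found one-parameter families of them for $|V|\ge4$. We prove everything we need from this theory.

## 2. Tables and Schurian algebras

A table $c$ on $(V,R)$ defines an algebra $\Lambda(c)$ with basis $b_{st}$, $(s,t)\in R$, and product

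$$b_{rs}b_{s't}=\delta_{ss'}\,c_{rst}\,b_{rt}.$$

Terms indexed by pairs outside $R$ are always understood to be zero. Equation (1) expresses associativity, and $\sum_s b_{ss}=1$.

If $c$ is basic, the $b_{st}$ with $s\ne t$ span an ideal $N$. A product of such elements along a path that repeats a vertex has a factor in $N\cap kb_{ss}=0$. So $N$ is nilpotent and is the radical.

For families of finite sets $I=(I_s)$ and $J=(J_s)$ put

$$M(I,J)=\bigoplus_{(s,t)\in R}\operatorname{Mat}_{I_s\times J_t}(k)\,b_{st}.$$

Write $x=\sum x[s,t]\,b_{st}$ for its elements and $\mathsf E_{ij}$ for matrix units. Matrix multiplication and the product of $\Lambda(c)$ give associative products $M(I,J)\times M(J,K)\to M(I,K)$.

**Lemma 2.1.** Let $c$ be basic. An element $u\in M(I,J)$ has a two-sided inverse $v\in M(J,I)$ if and only if every $u[s,s]$ is invertible. In that case

$$v=\sum_{l=0}^{|V|-1}(-v_0u_1)^l\,v_0,\qquad v_0=\sum_su[s,s]^{-1}b_{ss},\qquad u_1=\sum_{s\ne t}u[s,t]\,b_{st}.\tag{3}$$

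*Proof.* Since $c$ is basic, $(xy)[s,s]=x[s,s]\,y[s,s]$. This gives necessity. Since $N^{|V|}=0$, the geometric series (3) gives sufficiency. ∎

**Lemma 2.2.** The Schurian algebras are, up to isomorphism, the algebras $M(I,I)$ with $c$ basic and all $I_s$ nonempty. The tuple $(V,R,d,\Sigma,[c])$, where $d_s=|I_s|$ and $\Sigma$ is the support of $c$, is a complete isomorphism invariant up to relabelling $V$.

*Proof.* Let $A$ be Schurian. For $(s,t)\in R$ choose a nonzero $b_{st}\in\operatorname{Hom}(X_t,X_s)$, with $b_{ss}=\mathrm{id}$. Composition defines a table $c$. It is basic, because $c_{sts}\ne0$ would make $X_s$ a direct summand of $X_t$. Other choices multiply $c$ by a coboundary, and every coboundary arises in this way. Finally,
$$A\cong\operatorname{End}\Big(\bigoplus_s X_s^{I_s}\Big)=M(I,I).$$

Conversely, let $A=M(I,I)$ with $c$ basic. Let $\delta_s$ be the family with one point at $s$ and empty sets elsewhere, and put $X_s=M(\delta_s,I)$. For $i\in I_s$ this right module is isomorphic to $(\mathsf E_{ii}b_{ss})A$. Hence $\operatorname{Hom}(X_t,X_s)=M(\delta_s,\delta_t)=kb_{st}$. The $X_s$ are therefore indecomposable projectives, and they are pairwise non-isomorphic because $c$ is basic. For any family $K$ we have $M(K,I)=\bigoplus_s X_s^{K_s}$. Taking $K=I$ shows that $A$ is Schurian with the given data. ∎

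We need one simple class of shapes. The *long side* of a proper triangle $(r,s,t)$ is $(r,t)$, and its *short sides* are $(r,s)$ and $(s,t)$. A set $\Delta$ of proper triangles is *flat* if no long side of a member is a short side of a member.

**Lemma 2.3.** A flat set $\Delta$, together with the degenerate triangles, is a shape $\Sigma$, and $Z(\Sigma)=(k^\times)^\Delta$.

*Proof.* Give $c$ arbitrary nonzero values on $\Delta$, the value $1$ on degenerate triangles, and $0$ elsewhere. Then both bracketings of any product of three off-diagonal basis elements vanish. Associativity is immediate when one factor is some $b_{ss}$. ∎

**Example 2.4.** Let $E=\{1,\dots,n\}$ and $F=\{1,\dots,m\}$ with $n\ge m$. Take one $1\times1$ square in each row, namely $(i,i)$ for $i\le m$ and $(i,1)$ for $i>m$, and name it $i$. The successors of $i$ are $i$ itself and all $j\le m$ other than the column of $i$. This is a pattern.

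Put $m_0=\lceil m/2\rceil$ and $m_1=\lfloor m/2\rfloor$. Give the squares $m_0+1,\dots,m$ type $1$ and all others type $0$. Let $\Delta$ consist of the proper triangles $(r,s,t)$ in which $r,t$ have one type and $s$ has the other. It is flat.

A square of type $0$ is the first vertex of $m_1(m_0-1)$ members of $\Delta$. A square of type $1$ is the first vertex of $m_0(m_1-1)$ members. Thus

$$|\Delta|=na(a-1)\ \text{ if } m=2a,\qquad |\Delta|=na^2-a\ \text{ if } m=2a+1 .$$

## 3. Proof of Theorem A

### 3.1. The construction

Let $P$ be a pattern, $c$ a table and $u\in(k^\times)^{E\times F}$. Regard $u$ as an element of $M(I,J)$, with $u[s,t]$ its restriction to the tile $(s,t)$. Assume that $u$ has an inverse $v\in M(J,I)$. For basic $c$ this says exactly that $u$ is a weight, and then $v$ is given by (3). Non-basic tables will be used in §5.

Put $C=M(I,I)$ and

$$e_i=\sum_{s:\,i\in I_s}\mathsf E_{ii}b_{ss}\in C,\qquad g_j=\sum_{s:\,j\in J_s}\mathsf E_{jj}b_{ss}\in M(J,J),\qquad f_j=ug_jv\in C.$$

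Both $(e_i)$ and $(f_j)$ are complete families of orthogonal idempotents. If $(s,t)$ is the tile containing $(i,j)$, then

$$e_iug_j=u_{ij}\,\mathsf E_{ij}b_{st}.$$

These elements form a basis of $M(I,J)$. Right multiplication by $v$ is a linear bijection onto $C$, so the $e_if_j$ form a basis of $C$. We have therefore defined a twisting map.

Its coefficients satisfy $e_{i'}f_je_if_{j'}=\tau_{ji}^{i'j'}e_{i'}f_{j'}$. Multiplying on the right by $u$ gives

$$(e_{i'}ug_j)\,v\,(e_iug_{j'})=\tau_{ji}^{i'j'}\,e_{i'}ug_{j'}.$$

So if $(i',j)$ lies in the tile $(q,r)$ and $(i,j')$ lies in the tile $(s,t)$, then

$$\boxed{\ \tau_{ji}^{i'j'}=c_{qrs}\,c_{qst}\;\frac{u_{i'j}\;v[r,s]_{ji}\;u_{ij'}}{u_{i'j'}}\ }\tag{4}$$

We now construct the inverse map.

### 3.2. The pattern of a twisting map

Let $C=C_\tau$. Since the $e_if_j$ form a basis, $e_iCf_j=k\,e_if_j$. For $x=\sum_jx_je_if_j\in e_iCe_i$ we have

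$$x\,e_if_j=xf_j=x_j\,e_if_j .\tag{5}$$

Hence $x\mapsto(x_j)$ embeds $e_iCe_i$ in $k^F$ as a unital subalgebra. Such a subalgebra consists of the functions constant on the parts of a partition $\pi_i$ of $F$. So $e_i$ is, in a unique way, a sum of orthogonal primitive idempotents, namely

$$\sum_{j\in K}e_if_j\qquad(K\in\pi_i).$$

Call these the *atoms* of $e_i$. Distinct atoms $\epsilon,\epsilon'$ of $e_i$ satisfy $\epsilon C\epsilon'=0$, so $\epsilon C\not\cong\epsilon'C$. The symmetric statements hold for each $f_j$.

Let $(X_s)_{s\in V}$ represent the indecomposable projective right $C$-modules. Let $I_s$ be the set of $i$ such that $e_i$ has an atom $e_i^s$ with $e_i^sC\cong X_s$. This atom is then unique. Define $J_s$ and $f_j^s$ in the same way. Then

$$\bigoplus_sX_s^{I_s}\cong C\cong\bigoplus_sX_s^{J_s},$$

so $|I_s|=|J_s|\ge1$ by the Krull–Schmidt theorem. Moreover, for every cell $(i,j)$,

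$$1=\dim e_iCf_j=\sum_{s:\,i\in I_s}\ \sum_{t:\,j\in J_t}\dim\operatorname{Hom}(X_t,X_s).$$

It follows that $C$ is Schurian and that each cell lies in exactly one set $I_s\times J_t$ with $\operatorname{Hom}(X_t,X_s)\ne0$. In particular the squares $I_s\times J_s$ are distinct. We have obtained a pattern $P(\tau)$ that depends only on $\tau$.

### 3.3. The table and the weight

Choose $b_{st}$ as in Lemma 2.2, obtaining a basic table $c$. Choose isomorphisms $\alpha_i^s:X_s\to e_i^sC$ and $\beta_j^s:X_s\to f_j^sC$. They add up to isomorphisms

$$\alpha:\bigoplus_sX_s^{I_s}\to C,\qquad\beta:\bigoplus_sX_s^{J_s}\to C.$$

Put $u=\alpha^{-1}\beta$, an invertible element of $M(I,J)$. Let $C$ act on itself by left multiplication. Then $\beta^{-1}f_j\beta=g_j$. So the isomorphism $C\to M(I,I)$, $x\mapsto\alpha^{-1}x\alpha$, sends $e_i$ to the element $e_i$ of §3.1 and sends $f_j$ to $ug_ju^{-1}$.

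Since $e_if_j\ne0$, every entry $u_{ij}$ is nonzero. By Lemma 2.1, $u$ is a weight. Thus $\tau$ is the twisting map constructed from $(P(\tau),c,u)$.

Replacing the $X_s$ by isomorphic modules and transporting the choices changes neither $c$ nor $u$. With the $X_s$ fixed, every choice is unique up to a nonzero scalar. Rescale $\alpha_i^s$, $\beta_j^t$ and $b_{st}$ by $x_{s,i}$, $y_{t,j}$ and $\gamma_{st}$, where $\gamma_{ss}=1$. Then

$$c\mapsto c\,\partial\gamma,\qquad u_{ij}\mapsto\frac{y_{t,j}}{x_{s,i}\,\gamma_{st}}\,u_{ij}\quad\text{on the tile }(s,t).$$

We can choose $x$ and $y$ to make the first row and column of each square equal to $1$. We can then choose $\gamma$ to make the distinguished entry of every other tile equal to $1$. So $u$ can be normalized.

Suppose a rescaling takes a normalized weight to a normalized weight. The conditions on the square $s$ force all $x_{s,i}$ and $y_{s,j}$ to equal one scalar $a_s$. The condition on the tile $(s,t)$ then forces $\gamma_{st}=a_t/a_s$. This rescaling changes neither $u$ nor $c$. Hence the normalized triple $(P(\tau),c,u)$ depends only on $\tau$.

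Finally, suppose that $\tau$ was constructed in §3.1 from $(P,c,u)$, with $c$ basic and $u$ a normalized weight. The atoms of $e_i$ are the $\mathsf E_{ii}b_{ss}$, and those of $f_j$ are the $u(\mathsf E_{jj}b_{ss})v$. Take $X_s=M(\delta_s,I)$ with the given $b_{st}$. Take $\alpha=\mathrm{id}$, and let $\beta:M(J,I)\to M(I,I)$ be left multiplication by $u$. These choices return exactly $(P,c,u)$. So the two constructions are mutually inverse. ∎

## 4. Proof of Theorem B

**(1)** We have $C_\tau\cong M(I,I)$, so this is Lemma 2.2.

**(2)** A direct factor of $C_\tau$ is Schurian, and by (D) the sets $J_s$ give it an $F$-colouring. Over $\mathbb F_2$ the set $D_d$ is empty for $d\ge2$, so there all $d_s=1$.

Conversely, let $A$ satisfy the conditions. Choose pairwise disjoint sets $I_s$ of size $d_s$, with union $E$. By the colouring condition, the sets $I_s\times J_t$, $(s,t)\in R$, are pairwise disjoint. Add each uncovered cell as an *isolated* square, related only to itself. This gives a pattern, and a table of $A$ extends to it.

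Weights exist. Indeed, if $\lambda\ne0,1$, the $d\times d$ matrix with diagonal $(1,\lambda,\dots,\lambda)$ and all other entries $1$ has determinant $(\lambda-1)^{d-1}$, so it lies in $D_d$. The resulting twisted tensor product is $A\times k\times\dots\times k$.

**(3)** By symmetry assume $m\le3$. We prove a more precise statement, which makes the classification of non-commutative triplicates of a finite set fully explicit.

**Proposition 4.1.** Let $m\le3$. The shapes on a pattern are exactly those given by flat sets $\Delta$, and each has $H(\Sigma)=1$. Thus

$$\mathcal T(n,m)\cong\bigsqcup_{(P,\Delta)}(k^\times)^{|\Delta|+\nu(P)}\times\prod_sD_{d_s}$$

as sets. Let $Q$ be the quiver on $V$ whose arrows are the off-diagonal pairs in $R$ that are not long sides of members of $\Delta$. The basic algebra of $C_\tau$ is $kQ$ modulo all paths of length three and all paths of length two outside $\Delta$.

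*Proof.* By (D), a square has at most three successors. A nonzero product $b_{qr}b_{rs}b_{st}$ of off-diagonal basis elements would give $q$ four distinct successors. So $N^3=0$, which means that the proper triangles of the shape form a flat set $\Delta$. The converse is Lemma 2.3.

A triangle $(r,s,t)\in\Delta$ is determined by its long side, since $s$ is the only remaining successor of $r$. Put $\gamma_{rt}=c_{rst}$ on long sides and $\gamma=1$ elsewhere. By flatness $c\,\partial\gamma=1$ on $\Sigma$, so $H(\Sigma)=1$.

For this rescaled table, the vertices of $Q$, its arrows and the paths in $\Delta$ map bijectively to the basis of $\Lambda(c)$. All other paths map to zero. ∎

For $m=2$ there are no proper triangles. A $2\times2$ square is isolated and gives a factor $M_2(k)$. Every other square is a cell with at most one other successor, which lies in the other column. This recovers Cibils' quivers, with at most one arrow leaving each vertex and only even cycles, together with the matrix factors of [8].

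**(4)** Finiteness for $\min(n,m)\le3$ follows from (1) and Proposition 4.1.

If $n,m\ge4$, place the $4\times4$ case of Example 2.4 in a corner of the grid and make all other cells isolated squares. Then $Z(\Sigma)=(k^\times)^8$. Consider the surjective character

$$\theta(c)=\frac{c_{132}\,c_{241}\,c_{314}\,c_{423}}{c_{142}\,c_{231}\,c_{324}\,c_{413}} .$$

The numerator and the denominator involve the same eight short sides and the same four long sides. So $\theta$ is trivial on coboundaries, and $H(\Sigma)$ is infinite. By (1), each isomorphism class of algebras accounts for at most $|V|!$ elements of $H(\Sigma)$. ∎

## 5. Proof of Theorem C

From now on $k$ is algebraically closed.

A pattern is *thin* if each square is a single cell $s=(i_s,j_s)$. To form a *thin refinement* of an arbitrary pattern, choose a bijection $I_s\to J_s$ for each square and replace the square by the cells of the graph of that bijection. Two such cells are related when their squares were related. The result is a thin pattern.

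For thin $P$, let $\mathcal X_P$ be the variety of all tables, basic or not. Let $\mathcal X_P^\circ$ be the open subset on which $u=\sum_{(s,t)\in R}b_{st}$ is invertible in $\Lambda(c)$. Section 3.1 gives a morphism $\mathcal X_P^\circ\to\mathcal T$.

**Proposition 5.1.** This morphism is an open immersion. Its image $\mathcal U_P$ consists of the $\tau$ such that $P$ is a thin refinement of $P(\tau)$. In particular the $\mathcal U_P$ cover $\mathcal T$.

*Proof. Step 1: the atoms are locally constant vectors of $k^E\otimes k^F$.* The space $e_iCe_i$ is the image of right multiplication by $e_i$ on $e_iC=k^F$. This operator is idempotent and depends regularly on $\tau$, so its rank is locally constant. The condition $\pi_i=\pi$ says that the rank is $|\pi|$ and that the image consists of functions constant on the parts of $\pi$. This condition is closed. There are finitely many partitions, so it is also open. The same argument applies to the $f_j$.

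*Step 2: the inverse morphism.* For $(s,t)\in R$ put $x_{st}=e_{i_s}f_{j_t}$. This relabels the standard basis. Put

$$\epsilon_s=\sum_tx_{st},\qquad\phi_t=\sum_sx_{st},\qquad z=\sum_sx_{ss}.$$

Let $\mathcal U$ be the set of $\tau$ for which the $\epsilon_s$ are the atoms of the $e_i$, the $\phi_t$ are the atoms of the $f_j$, and $z$ is invertible. It is open by Step 1.

The conditions on the atoms, with (5) and its mirror image, give

$$\epsilon_sC\phi_t=kx_{st},\qquad\epsilon_sz=x_{ss}=z\phi_s .\tag{6}$$

On $\mathcal U$ put $b_{st}=x_{st}z^{-1}$. These elements form a basis, with $b_{ss}=\epsilon_s$ and $\epsilon_sC\epsilon_t=kb_{st}$. Their structure constants form a table $c$ that depends regularly on $\tau$. Since $\sum x_{st}=1$, we have $u=\sum b_{st}=z^{-1}$, and so $ub_{tt}u^{-1}=\phi_t$. Hence $c\in\mathcal X_P^\circ$ and $c$ maps to $\tau$.

Conversely, in the algebra constructed from $c\in\mathcal X_P^\circ$ we have $x_{st}=b_{st}u^{-1}$. Therefore $\epsilon_s=b_{ss}$, $\phi_t=ub_{tt}u^{-1}$ and $z=u^{-1}$. These idempotents are primitive, so they are the atoms. Thus the twisting map lies in $\mathcal U$, and the preceding paragraph returns $c$. So $\mathcal X_P^\circ\cong\mathcal U=\mathcal U_P$.

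*Step 3: the image.* Let $\tau\in\mathcal U_P$. Then $\epsilon_sC\cong\phi_sC$ for all $s$. Group the cells $s\in V$ by the isomorphism class of this module. By §3.2, each group is the graph of a bijection between the rows and the columns of the corresponding square of $P(\tau)$. Also, $(s,t)\in R$ if and only if $\epsilon_sC\epsilon_t\ne0$. So $P$ is a thin refinement of $P(\tau)$.

Conversely, let $P$ be a thin refinement of $P(\tau)$, and let $s=(i,j)\in V$ lie in the square $\sigma$ of $P(\tau)$. By (5), the atom $e_i^\sigma$ is the sum of those $e_if_l$ for which $e_i^\sigma Cf_l\ne0$. These $l$ are the columns of the successors of $\sigma$, so $e_i^\sigma=\epsilon_s$. Likewise $f_j^\sigma=\phi_s$.

So (6) holds and $\phi_sC\cong\epsilon_sC$. The element $x_{ss}$ spans $\operatorname{Hom}(\phi_sC,\epsilon_sC)$, so it is an isomorphism. Hence left multiplication by $z$ is bijective, and $\tau\in\mathcal U_P$. ∎

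**Irreducible components.** For $\lambda\in k$, multiply $c_{rst}$ by $\lambda$ on proper triangles and by $\lambda^2$ on triangles $(s,t,s)$ with $s\ne t$. For $\lambda\ne0$ this comes from rescaling all off-diagonal basis elements by $\lambda$. It therefore preserves (1) for $\lambda\neq0$, and hence for all $\lambda$.

We obtain a morphism $\mathbb A^1\times\mathcal X_P\to\mathcal X_P$. If $Y$ is an irreducible component of $\mathcal X_P$, the image of $\mathbb A^1\times Y$ is irreducible and contains $Y$, so it equals $Y$. Thus $Y$ contains the table $c^0$ supported on the degenerate triangles. The algebra $\Lambda(c^0)$ is basic with radical square zero, and $c^0\in\mathcal X_P^\circ$ by Lemma 2.1. In particular $\mathcal U_P$ is connected.

The tables with a given support, if there are any, form a closed subgroup of a torus. This subgroup is a finite disjoint union of cosets of a subtorus. So $Y$ is the closure of one such coset and is rational. By Proposition 5.1, every irreducible component of $\mathcal T$ has a dense open subset isomorphic to some $Y\cap\mathcal X_P^\circ$. This proves the second assertion of Theorem C.

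**Connected components.** Distinct twins have no common row or column, by (D). Merge each class $S$ of twins into the square $\big(\bigsqcup_{s\in S}I_s\big)\times\big(\bigsqcup_{s\in S}J_s\big)$, with the induced relation. This turns a pattern $P$ into a pattern $\bar P$ without distinct twins. Passing to a thin refinement does not change $\bar P$, and a thin pattern $P$ is a thin refinement of $\bar P$.

For a pattern $P_0$ without distinct twins, let $\mathcal T_{P_0}$ be the union of the $\mathcal U_P$ over the thin $P$ with $\bar P=P_0$. These open sets cover $\mathcal T$. They are disjoint, because $\tau\in\mathcal U_P$ implies $\overline{P(\tau)}=\bar P$.

By Theorem A there is a twisting map with pattern $P_0$. By Proposition 5.1 it lies in every one of the connected sets $\mathcal U_P$ that make up $\mathcal T_{P_0}$. So $\mathcal T_{P_0}$ is nonempty and connected. ∎

## 6. Proof of Theorem D

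By (3) and (4), each map $Z(\Sigma)\times W_P\to\mathcal T$ of Theorem A is an injective morphism. There are finitely many, and their images cover $\mathcal T$. So $\dim\mathcal T$ is the maximum of

$$\dim(P,\Sigma):=\operatorname{rank}L_\Sigma+\nu(P)+\sum_s(d_s-1)^2 .$$

We bound this number row by row.

### 6.1. The rank of $L_\Sigma$

Work in the algebra whose table is the indicator function of $\Sigma$. For $(r,t)\in R$ with $r\ne t$, let $\ell(r,t)$ be the greatest length of a factorization of $b_{rt}$ into off-diagonal basis elements. Call $(r,t)$ an *arrow* if $\ell(r,t)=1$. For a proper triangle $(r,s,t)\in\Sigma$ we have $\ell(r,t)\ge\ell(r,s)+\ell(s,t)$.

Split the successors $t\ne r$ of $r$ into the set $A_r$ of those for which $(r,t)$ is an arrow and the set $B_r$ of the others. Call $r$ *complete* if, for all $s\in A_r$ and $t\in B_r$, we have $(r,s,t)\in\Sigma$ and $(s,t)$ is an arrow. Put

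$$h_r=\begin{cases}|A_r||B_r|-1&\text{if }|A_r|\ge2\text{ and }r\text{ is not complete},\\ |A_r||B_r|&\text{otherwise.}\end{cases}$$

**Lemma 6.1.** $\operatorname{rank}L_\Sigma\le\sum_rh_r$.

*Proof.* Let $L_{<l}$ be the subgroup generated by the proper triangles whose long side has $\ell<l$. Suppose $(r,x,s)$ and $(r,s,t)$ are proper members of $\Sigma$. By (2), so are $(x,s,t)$ and $(r,x,t)$. The relation $[rxs]+[rst]=[xst]+[rxt]$ gives

$$[rst]\equiv[rxt]\pmod{L_{<\ell(r,t)}}.\tag{7}$$

If $(r,s)$ is not an arrow, a longest factorization of $b_{rs}$ supplies such an $x$ in $A_r$. So every proper triangle is congruent, in the sense of (7), to a triangle $(r,x,t)\in\Sigma$ with $x\in A_r$ and $t\in B_r$. For each $r$ there are at most $|A_r||B_r|$ of these.

Suppose that $|A_r|\ge2$, that $r$ is not complete, and that all $|A_r||B_r|$ triples nevertheless lie in $\Sigma$. Then some $(s,t)\in A_r\times B_r$ is not an arrow, so there is a proper triangle $(s,y,t)\in\Sigma$. By (2), $(r,s,y)$ and $(r,y,t)$ are proper members of $\Sigma$. In particular $y\in B_r$.

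Choose $s'\in A_r$ with $s'\neq s$. Then $(r,s',y)\in\Sigma$ too, and (7) gives

$$[rs't]\equiv[ryt]\equiv[rst]\pmod{L_{<\ell(r,t)}}.$$

So we may discard the one triangle $(r,s',t)$. At most $h_r$ triangles now remain for each $r$. By induction on $\ell$, they generate $L_\Sigma$. ∎

### 6.2. Scores of rows

Put $p_r=|A_r|+|B_r|$ and $w_r=\sum_{t:\,(r,t)\in R}d_t$. Then

$$(d_r-1)^2+\sum_{t\in A_r\cup B_r}(d_rd_t-1)+h_r=d_r\mu_r,\qquad\text{where}\quad\mu_r=w_r-2+\frac{1-p_r+h_r}{d_r}.$$

Define the *score* of row $i$ to be $\sum_{r:\,i\in I_r}\mu_r$. By Lemma 6.1, $\dim(P,\Sigma)$ is at most the sum of the scores of all rows. The tiling gives $\sum_{r:\,i\in I_r}w_r=m$ for each $i$.

If $p_r=0$, then $d_r=w_r$ and $\mu_r=(w_r-1)^2/w_r$. If $p_r\ge1$, then $h_r\le p_r^2/4$ and $p_r\le w_r-1$. The function $\lfloor(p-2)^2/4\rfloor$ is nonnegative and nondecreasing on integers $p\ge1$. So

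$$\mu_r\le w_r-2+\Big\lfloor\frac{(p_r-2)^2}4\Big\rfloor\le\Big\lfloor\frac{(w_r-1)^2}4\Big\rfloor .\tag{8}$$

Put $G=\lfloor(m-1)^2/4\rfloor$. There are three kinds of rows.

**(i) Rows of a full square**, meaning a square with $d_r=m$. By (D) such a square is isolated, and no other square meets its rows. Its $m$ rows have total score $(m-1)^2$.

**(ii) Rows meeting exactly one square $r$, which is not full.** Here $w_r=m$ and $p_r\ge1$. By (8) the score is at most $G$.

**(iii) Rows meeting at least two squares.** In all cases $\mu_r\le(w_r-1)\psi(w_r)$, where $\psi(w)=(w-1)/\min(w,4)$ is increasing. In such a row $w_r\le m-1$ and $\sum(w_r-1)\le m-2$. So the score is at most $(m-2)^2/\min(m-1,4)$. This is at most $G$, and it is at most $G-1$ when $m\ge5$.

### 6.3. The cases $m=2,3,4$

Here $G=m-2$ and $(m-1)^2=mG+1$. So a pattern with $\varphi$ full squares has

$$\dim(P,\Sigma)\le nG+\varphi.$$

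Write $n=qm+\rho$ with $0\le\rho<m$, so that $\varphi\le q$. If $m=2$ or $\rho=0$, the bound $nG+q$ is attained by taking $q$ full squares and making any remaining cells isolated.

Now let $m\in\{3,4\}$ and $\rho>0$. We must show that the maximum is $nG+q-1$. This is an upper bound when $\varphi<q$. When $\varphi=q$, deleting the full squares shows that the largest possible dimension is $q(m-1)^2+\dim\mathcal T(\rho,m)$. Note that $\mathcal T(1,m)$ is a point.

For $m=3$, the case $m=2$ and symmetry give $\dim\mathcal T(\rho,3)=\rho-1$ for $\rho=1,2$. So the maximum for $\varphi=q$ is $4q+\rho-1=nG+q-1$, as required.

For $m=4$, the cases already proved give $\dim\mathcal T(\rho,4)=0,2,4$ for $\rho=1,2,3$. So the maximum for $\varphi=q$ is $nG+q-2$. The value $nG+q-1=9(q-1)+2(4+\rho)$ is attained by $q-1$ full squares together with Example 2.4 on the remaining $4+\rho$ rows.

### 6.4. The case $m=2a\ge6$

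Here $G=a(a-1)$ and $mG=2a^2(a-1)\ge4a^2>(m-1)^2$. So every row has score at most $G$. Example 2.4 attains $nG$.

### 6.5. The case $m=2a+1\ge5$

Here $G=a^2$, and Example 2.4 attains $nG-a$. We prove the matching upper bound.

The rows of a full square fall short of $mG$ by $(2a-3)a^2\ge a$. So we may assume that there is no full square.

Call a square $r$ *perfect* if it is complete and $|A_r|=|B_r|=a$. It then has $m$ successors. By (D) they are single cells, one in each column. Also $w_r=m$, so no other square meets the row of $r$. Call a row *bad* if it is not the row of a perfect square. Every row that meets a non-perfect square is bad.

**A bad row has score at most $G-1$.** We know this for rows of kind (iii). Consider a row of kind (ii), meeting the square $r$. If $p_r<2a$, then (8) gives

$$\mu_r\le2a-1+(a-1)(a-2)=a^2-a+1\le a^2-1.$$

If $p_r=2a$, then $d_r=1$ and $\mu_r=h_r$. This is at most $a^2-1$ unless $r$ is perfect.

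**There are at least $a$ bad rows.** If no square is perfect, all $n\ge a$ rows are bad. Suppose that perfect squares exist. For perfect $r$, the $a$ cells of $A_r$ have a common successor, so they lie in distinct rows. We are done if none of them is perfect. So assume that $A_r$ contains a perfect cell for every perfect $r$.

If $r$ and $s\in A_r$ are perfect, completeness of $r$ gives $B_r\subseteq A_s$. Hence

$$A_s=B_r .\tag{9}$$

In particular $B_s$ occupies exactly the columns not occupied by $B_r\cup\{s\}$.

Suppose that $s'\in A_r$ is also perfect. Choose a perfect cell $t\in A_s=B_r=A_{s'}$. Applying (9) to $(s,t)$ and $(s',t)$ gives $B_s=A_t=B_{s'}$. So $s$ and $s'$ lie in the same column, and $s=s'$ by (D). Thus $A_r$ contains exactly one perfect cell, for every perfect $r$.

Fix perfect cells $r$ and $s\in A_r$. Then $A_r\sqcup A_s$ contains $2(a-1)\ge a$ non-perfect cells. Any two cells of $A_r\sqcup A_s$ have a common successor. Indeed, the cells of $A_r$ share the successors $B_r$, the cells of $A_s$ share the successors $B_s$, and each cell of $A_s=B_r$ is a successor of itself and of every cell of $A_r$. By (D) these cells lie in distinct rows, so at least $a$ rows are bad.

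Therefore $\dim(P,\Sigma)\le nG-a$, which completes the proof of Theorem D. ∎

## References

1. F. W. Anderson, B. K. D'Ambrosia, *Square-free algebras and their automorphism groups*, Comm. Algebra 24 (1996).
2. J. Arce, J. A. Guccione, J. J. Guccione, C. Valqui, *Twisted tensor products of $K^n$ with $K^m$*, Algebr. Represent. Theory 22 (2019), 1599–1651; arXiv:1603.01222.
3. J. Arce, J. A. Guccione, J. J. Guccione, C. Valqui, *Twisted tensor products of $K^3$ with $K^3$*, Comm. Algebra 49 (2021), 3614–3634.
4. C. Cibils, *Non-commutative duplicates of finite sets*, J. Algebra Appl. 5 (2006).
5. W. E. Clark, *Twisted matrix units semigroup algebras*, Duke Math. J. 34 (1967).
6. H. Fujita, Y. Sakai, D. Simson, *Minor degenerations of the full matrix algebra over a field*, J. Math. Soc. Japan 59 (2007).
7. P. Jara, J. López Peña, G. Navarro, D. Ştefan, *On the classification of twisting maps between $K^n$ and $K^m$*, Algebr. Represent. Theory 14 (2011); arXiv:0805.2874.
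8. J. López Peña, G. Navarro, *On the classification and properties of noncommutative duplicates*, K-Theory 38 (2008); arXiv:math/0612188.
9. P. S. Ocal, K. Ueyama, P. Veerapen, *A primer on twists in the noncommutative realm focusing on algebra, representation theory, and geometry*, arXiv:2211.15885.
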